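# TILTED EULER CHARACTERISTIC DENSITIES AND *p*-VALUES THROUGHOUT THE CRAMÉR RANGE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chamandy, Worsley, Taylor and Gosselin gave a saddlepoint formula for the Euler characteristic (EC) densities of a normalized sum of $n$ i.i.d. stationary fields. It applies at thresholds $u\asymp n^{1/2-\alpha}$, $\alpha>1/4$, with relative error $O(n^{1/2-2\alpha})$. We show that, once the spectral moments are also tilted, it holds up to $u\asymp\sqrt n$ with relative error $O(1/(u\sqrt n))$. Neither the range nor the error can be improved in general. We give expansions to all orders without stationarity, and a closed form in tilted Lipschitz–Killing curvatures when the marginal laws are identical. In the latter case we prove that, over the whole range, the expected EC approximates the tail of the maximum with exponentially small relative error. For stationary fields the resulting $p$-value formula needs no density or nonlattice assumption.

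*Key words and phrases.* Saddlepoint approximation, excursion set, Euler characteristic heuristic, large deviations.

## 1. Introduction

A smooth image of test statistics is usually assessed through the tail of its maximum. In many experiments the image is an average of independent contributions that are far from Gaussian. It is then a Central Limit random field,
$$Z(t)=n^{-1/2}\sum_{i=1}^nW_i(t),$$
where the $W_i$ are i.i.d. copies of a smooth field $W$. Writing $\varphi$ for the EC, the standard approximation is
$$\mathbb P\Big\{\sup_TZ\ge u\Big\}\approx\mathbb E\varphi(A_u),\qquad A_u=\{t\in T:Z(t)\ge u\}.\tag{1.1}$$

Rabinowitz and Siegmund [10] proposed, heuristically, a saddlepoint formula for the left side when $Z$ is a smoothed Poisson process. Chamandy, Worsley, Taylor and Gosselin [4], henceforth CWTG, treated the right side. Their Theorem 4 approximates the EC densities of a stationary $Z$ at $u\sim cn^{1/2-\alpha}$, $1/4<\alpha\le1/2$, with relative error $O(n^{1/2-2\alpha})$. Their refinements reach $O(n^{-\alpha})$ at best. They left four matters open: the range $\alpha\le1/4$, whether to tilt the spectral moments, nonstationary fields, and the validity of (1.1).

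Kuriki and Matsubara [8] later expanded the isotropic EC densities with absolute error $o(n^{-1})$, which gives no relative information once $u^2\gg\log n$. For the maximum itself, Chan and Lai [6] obtained first-order moderate deviation asymptotics, Nardi, Siegmund and Yakir [9] treated smooth fields at thresholds up to $o(n^{1/4})$, and Chan [5] treated large deviations of Poisson moving sums. Exponentially small error in (1.1) is known for Gaussian fields, by Taylor, Takemura and Adler [11] and, for nonconstant variance, by Cheng [7]. An extension to non-Gaussian fields was anticipated in [11]. We address all four questions of CWTG.

### 1.1. Setting and conditions

Let $U\subset\mathbb R^N$ be bounded, open and convex. The field $W$ has $C^3$ paths on $\bar U$, mean zero, variance one and correlation $r(s,t)$. Dots denote spatial derivatives, and suprema over $t$ below are over $\bar U$. We always assume:

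**(A1)** For some $\delta>0$, $\sup_t\mathbb Ee^{\delta|\partial^\gamma W(t)|}<\infty$ for all $|\gamma|\le3$. A number $b>0$ is fixed such that $\sup_t\mathbb Ee^{b'W(t)}<\infty$ for some $b'>b$.

**(A2)** $\limsup_{|\omega|\to\infty}\sup_t|\mathbb Ee^{i\omega\cdot(W(t),\dot W(t))}|<1$.

Condition (A2) is automatic for stationary fields with nondegenerate gradient (Lemma 1). Two further conditions are used only where stated.

**(A3)** $r(s,t)<1$ for $s\ne t$.

**(A4)** For some $n$, $(Z(t),\dot Z(t))$ has a density bounded uniformly in $t$.

Let $K_t(\vartheta)=\log\mathbb Ee^{\vartheta W(t)}$ and $x_0=\min_tK_t'(b)$. Put $x=u/\sqrt n$. For $0\le x\le x_0$ define $\vartheta_t$ by $K_t'(\vartheta_t)=x$, and set
$$\theta_t=\sqrt n\,\vartheta_t,\qquad\tau_t^2=K_t''(\vartheta_t),\qquad I_t=n\{x\vartheta_t-K_t(\vartheta_t)\},\qquad I_*=\min_{t\in T}I_t.$$
The tilted law $\mathbb P_t$ has density $\exp\{\theta_t(Z(t)-u)+I_t\}$ with respect to $\mathbb P$. The $W_i$ remain i.i.d. under it.

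We say that *the marginals are identical* if the law of $W(t)$ does not depend on $t$. This includes all stationary fields. We then drop the subscript from $K,\vartheta,\theta,\tau,I$ and put
$$\hat\Lambda(t)=\mathbb E_t[\dot W(t)\dot W(t)^\top],\qquad\hat\rho_k(u)=(2\pi)^{-(k+1)/2}\tau^{-k}e^{-I}H_{k-1}(\tau\theta).$$
Here $H_k$ is the Hermite polynomial and $H_{-1}(z)=\sqrt{2\pi}e^{z^2/2}(1-\Phi(z))$. The $\hat\rho_k$ are the tilted densities of CWTG.

All estimates hold for large $n$, uniformly in $t$ and in $0\le u\le x_0\sqrt n$. For a stationary field, varying $b$ covers every compact range of $x\ge0$ on which the saddlepoint lies in the interior of the domain of $K$.

### 1.2. Counting critical points

Unless stated otherwise, $T\subset U$ is a convex polytope. For a face $F$, including $T$ itself, let $\mathcal C_F$ be the outward normal cone. Let $\det_F$ be the determinant of a quadratic form restricted to the directions of $F$; it equals $1$ at a vertex. Write
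$$\int_{\mathcal N}=\sum_F\int_{t\in F}\int_{v\in\mathcal C_F}dv\,dt.$$
The sets $F+\mathcal C_F$ tile $\mathbb R^N$, and $|v|$ is the distance from $t+v$ to $T$. Hence
$$\int_{\mathcal N}(1+|v|)^{-N-1}\le C,\tag{1.2}$$
with $C$ depending only on $U$.

A *critical point* of $h$ is a point $t$ in the relative interior of a face $F$ with $\dot h(t)\in\mathcal C_F$. Call $h$ *regular* if, for every $F$, the zeros of the gradient of $h|_F$ are nondegenerate, avoid the relative boundary of $F$, and have $h\ne u$. For regular $h$, Morse's theorem [1, Chapter 9] gives
$$\varphi\{t\in T:h(t)\ge u\}=\sum_{t\text{ critical},\ h(t)\ge u}\operatorname{sgn}\det\nolimits_F(-\ddot h(t)).\tag{1.3}$$
The right side is unchanged by small $C^2$ perturbations of $h$. By Bulinskaya's lemma [2, Propositions 6.5 and 6.11], a $C^3$ random field is almost surely regular if $(h(t),\dot h(t))$ and its projections have uniformly bounded densities.

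To avoid assuming a Kac–Rice formula, we perturb $Z$. Let $\xi_0\in\mathbb R$ and $\xi\in\mathbb R^N$ have smooth, compactly supported densities, and be independent of each other and of the $W_i$. Put
$$Z^\epsilon(t)=Z(t)+\epsilon(\xi_0+\xi\cdot t).$$
This field is almost surely regular. Let $A^\epsilon_u$ be its excursion set and $\Xi^\epsilon$ its total number of critical points. Let $q_\epsilon$ be the density of $\epsilon\xi$.

A point $t$ inside $F$ is critical when $\epsilon\xi=v-\dot Z(t)$ for some $v\in\mathcal C_F$. The map $(t,v)\mapsto v-\dot Z(t)$ has Jacobian $|\det_F\ddot Z(t)|$. The area formula therefore gives
$$\mathbb E\sum_{t\text{ critical}}g(t,\dot Z^\epsilon(t))=\int_{\mathcal N}\mathbb E\big[|\det\nolimits_F\ddot Z(t)|\,g(t,v)\,q_\epsilon(v-\dot Z(t))\big]\tag{1.4}$$
for every $g\ge0$, which may also depend on $\xi_0$ and the $W_i$.

Fix an integer $m\ge2$. Call $\epsilon$ *admissible* if $\epsilon=n^{-m}$, or if (A4) holds and $0<\epsilon\le n^{-m}$.

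### 1.3. Outline of the results

For identical marginals, Theorem 8 states that
$$\mathbb E\varphi(A_u)=\sum_{k=0}^N\mathcal L_k(T;\hat\Lambda)\hat\rho_k(u)+O\big(n^{-1/2}(1+u)^{N-2}e^{-I}\big),$$
where $\mathcal L_k(T;\hat\Lambda)$ is the Lipschitz–Killing curvature in the tilted metric. Thus the densities of CWTG are the right ones, provided that the geometry is tilted with them. Theorem 6 gives expansions to all orders for general marginals, and Theorem 11 proves (1.1).

Sections 2 and 3 prepare the estimates. Section 4 treats the expected EC and Section 5 the $p$-value. Section 6 gives examples that mark the limits of the results.

## 2. A weighted expansion

The following lemma is proved in the Appendix.

**Lemma 1.** *Let $\psi_t$ be the characteristic function of $(W(t),\dot W(t))$ under $\mathbb P_t$.*

*(i) For each $\delta>0$, $|\psi_t(\omega)|$ is bounded away from $1$ uniformly in $t$, $x$ and $|\omega|\ge\delta$. The tilted covariance of $(W(t),\dot W(t))$ is uniformly nonsingular.*

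*(ii) Under (A4), some power of $|\psi_t|$ has uniformly bounded integral.*

*(iii) If $W$ is stationary and $\operatorname{Var}\dot W$ is nonsingular, then (A1) implies (A2).*

In particular $\tau_t\asymp1$, $\vartheta_t\asymp x$ and $\theta_t\asymp u$. Fix $t$ and put
$$\mu_t=\mathbb E_t\dot Z(t),\qquad B_t=-\mathbb E_t\ddot Z(t),$$
$$S=(Y,V)=(Z(t)-u,\dot Z(t)-\mu_t),\qquad M=\ddot Z(t)+B_t.$$
Since $\mathbb E\ddot W=0$, we have $|B_t|\le Cu$.

Under $\mathbb P_t$, $(S,M)$ is a normalized sum of centered i.i.d. vectors whose moments are uniformly bounded. Let $\psi(\omega,\nu)$ be the characteristic function of one summand, and put
$$\Psi(a;\omega,\nu)=a^{-2}\log\psi(a\omega,a\nu).$$
For a polynomial $Q$, let $f_j^Q(y,v)$ be the function whose Fourier transform $\hat f_j^Q(\omega)$ is the Taylor coefficient of $a^j$ in
$$Q(-i\partial_\nu)\exp\Psi(a;\omega,\nu)\big|_{\nu=0}.\tag{2.1}$$
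Each $f_j^Q$ is a Gaussian density times a polynomial, which is computable from tilted cumulants. The function $f^1_1$, for which $Q=1$, is odd.

Let $p_\epsilon$ be the density of $\epsilon(\xi_0+\xi\cdot t,\xi)$, and put $\kappa(y,v)=e^{\theta_ty}p_\epsilon(y,v)$. The next lemma adapts the classical Edgeworth argument [3]. It needs no density for the Hessian.

**Lemma 2.** *Let $n^{-2m}\le\epsilon\le n^{-m}$; under (A4), let $0<\epsilon\le n^{-m}$. For every monomial $Q$ of degree at most $N$,*
$$\Big|\mathbb E_t[Q(M)\kappa(z-S)]-\sum_{j<m}n^{-j/2}f_j^Q(z)\Big|\le Cn^{-m/2}(1+|z|)^{-N-3}.$$

*Proof.* The first term has Fourier transform $\hat\kappa\chi$, where $\chi(\omega)=\mathbb E_t[Q(M)e^{i\omega\cdot S}]$. Put $\hat f=\sum_{j<m}n^{-j/2}\hat f_j^Q$. By Fourier inversion it suffices to show that
$$\int|\partial^\gamma(\hat\kappa\chi-\hat f)|\,d\omega\le Cn^{-m/2}\qquad\text{for }|\gamma|\le N+3.$$
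Since $\epsilon\theta_t\le bn^{1/2-m}$, we have
$$|\partial^\gamma(\hat\kappa-1)|\le Cn^{-m/2}(1+|\omega|),\qquad|\partial^\gamma\hat\kappa|\le C(1+\epsilon|\omega|)^{-N-2}.\tag{2.2}$$

Take $\delta$ small and suppose first that $|\omega|\le\delta\sqrt n$. Taylor's formula gives
$$\Psi(a;w)=\int_0^1(1-\lambda)\,(D^2\log\psi)(\lambda aw)[w,w]\,d\lambda,\qquad w=(\omega,\nu).$$
So, for $0\le a\le n^{-1/2}$ and $\nu=0$, every partial derivative of $\Psi$ is bounded by a polynomial in $|\omega|$. Moreover $\operatorname{Re}\Psi\le-c|\omega|^2$ by Lemma 1(i). Now $\chi$ is the value of (2.1) at $a=n^{-1/2}$, so Taylor's theorem in $a$ gives
$$|\partial^\gamma(\chi-\hat f)|\le Cn^{-m/2}(1+|\omega|)^Ce^{-c|\omega|^2}.$$
Together with (2.2), this bounds the integral over this region.

On $|\omega|>\delta\sqrt n$ the contribution of $\hat f$ is exponentially small, and
$$|\partial^\gamma\chi(\omega)|\le Cn^C|\psi(\omega/\sqrt n,0)|^{n-C}.$$
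By Lemma 1(i) and (2.2), the remaining integral is at most $Cn^Ce^{-cn}\epsilon^{-N-1}$. Under (A4), Lemma 1(ii) removes the factor $\epsilon^{-N-1}$. ∎

Take $u=0$ and $Q=1$. For admissible $\epsilon$, the lemma shows that
$$\mathbb Eq_\epsilon(v-\dot Z(t))\le C(1+|v|)^{-N-1}.\tag{2.3}$$
Under (A4), letting $\epsilon\to0$ shows that $(Z(t),\dot Z(t))$ has a density bounded by $C(1+|z|)^{-N-3}$. Hence $Z$ itself is then almost surely regular.

## 3. Preliminary calculations

### 3.1. Exact tilted moments

The restriction $\alpha>1/4$ in CWTG comes from bounding the tilted means of the derivatives. These means can be computed exactly, by a relation of the kind that underlies the formula of [10].

**Lemma 3.** *If the marginals are identical then, with all fields evaluated at $t$,*
$$\mathbb E_t\dot W=0,\qquad\mathbb E_t\ddot W=-\vartheta\hat\Lambda,$$
$$\operatorname{Cov}_t(W,\dot W)=0,\qquad\operatorname{Cov}_t(W,\ddot W)=-\hat\Lambda+O(\vartheta).$$

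*Proof.* The function $\mathbb Ee^{\vartheta W(t)}$ is constant in $t$. Differentiating it once and twice in $t$, as (A1) permits, gives the first two identities. Differentiating those in $\vartheta$ gives the other two. ∎

Under (A3), compactness and the nonsingularity of $\operatorname{Var}\dot W$ give
$$1-r(s,t)\asymp|s-t|^2.\tag{3.1}$$

**Lemma 4.** *Assume (A3) and $x>0$. If $I_t=I_*$, then*
$$\mathbb E_t[W(s)-W(t)]\le-cx|s-t|^2\qquad\text{for all }s\in T.$$

*Proof.* Put $X_s=\vartheta_s(W(s)-x)$ and $\Delta=X_s-X_t$. Then $\mathbb Ee^{X_s}=e^{-I_s/n}\le\mathbb Ee^{X_t}$ and $\mathbb E_tX_t=0$. Take expectations in
$$e^{X_s}-e^{X_t}\ge e^{X_t}\Delta+\tfrac12e^{\min(X_s,X_t)}\Delta^2$$
to obtain
$$e^{-I_t/n}\vartheta_s\,\mathbb E_t[W(s)-W(t)]\le-\tfrac12\mathbb E[e^{\min(X_s,X_t)}\Delta^2].\tag{3.2}$$
By (3.1), $\mathbb E\Delta^2\ge2\vartheta_s\vartheta_t(1-r(s,t))\ge cx^2|s-t|^2$.

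Since $K_t'(0)=0$ for all $t$, the implicit function theorem gives $|\vartheta_s-\vartheta_t|\le Cx|s-t|$. Hence $\mathbb E\Delta^4\le Cx^4|s-t|^4$. By Cauchy–Schwarz, for a large fixed $R$ the event $\{\min(W(s),W(t))<-R\}$ carries at most half of $\mathbb E\Delta^2$. Off that event, $e^{\min(X_s,X_t)}\ge e^{-b(R+x_0)}$. The right side of (3.2) is therefore at most $-cx^2|s-t|^2$. ∎

### 3.2. Critical points on rare events

Let $\|\cdot\|$ be the norm of the Sobolev space $W^{3,2N}(U)$. It dominates the $C^{2,1/2}(\bar U)$ norm. Bernstein's moment inequality at each point, followed by Minkowski's integral inequality, gives
$$\Big(\mathbb E\Big\|n^{-1/2}\sum_{i\in J}W_i\Big\|^q\Big)^{1/q}\le C\Big(\sqrt{q|J|/n}+q/\sqrt n\Big)\tag{3.3}$$
for $J\subset\{1,\dots,n\}$ and $q\ge2N$.

Split the summands into $L\ge2$ blocks of nearly equal size, so that $Z=Z^{(1)}+\dots+Z^{(L)}$. Let $j^*$ be the index of a block of smallest norm. The idea is to let that block supply the density in (1.4).

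**Lemma 5.** *Let $\mathcal B$ be an event determined by the $W_i$. Suppose that $\mathcal B\cap\{j^*=j\}\subset\mathcal B_j$, where $\mathcal B_j$ is determined by the blocks other than $j$. For admissible $\epsilon$ and $0<\eta<1$,*
$$\mathbb E[\Xi^\epsilon\mathbf 1_{\mathcal B}]\le C_{L,\eta}\sum_j\mathbb P(\mathcal B_j)^{1-\eta}.$$

*Proof.* Put $\Sigma_j=1+\sum_{i\ne j}\|Z^{(i)}\|$. On $\{j^*=j\}$ we have $\|Z\|\le2\Sigma_j$. So (1.4) bounds the left side by
$$C\sum_j\int_{\mathcal N}\mathbb E[\Sigma_j^N\mathbf 1_{\mathcal B_j}\,q_\epsilon(v-\dot Z(t))].$$
Let block $j$ have $n_j$ summands. Apply Lemma 2 with $u=0$ and with $(n_j,\epsilon\sqrt{n/n_j})$ in place of $(n,\epsilon)$. It shows that $\dot Z^{(j)}(t)+\epsilon\xi$ has density at most $C_L(1+|v|)^{-N-1}$. Given the other blocks, the conditional mean of $q_\epsilon(v-\dot Z(t))$ is therefore at most $C_L\Sigma_j^{N+1}(1+|v|)^{-N-1}$.

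By (3.3), each moment of $\Sigma_j$ is bounded in $n$. Hölder's inequality and (1.2) complete the proof. ∎

## 4. Euler characteristic densities

### 4.1. Expansions to all orders

With $Q(M)=\det_F(B_t-M)$, define
$$\mathcal E_m(u)=\int_{\mathcal N}e^{-I_t}\int_0^\infty e^{-\theta_ty}\sum_{j<m}n^{-j/2}f_j^Q(y,v-\mu_t)\,dy.$$

**Theorem 6.** *For admissible $\epsilon$,*
$$\mathbb E\varphi(A_u^\epsilon)=\mathcal E_m(u)+O\big(n^{-m/2}(1+u)^{N-1}e^{-I_*}\big).$$
*Under (A4) the same holds for $\mathbb E\varphi(A_u)$. If the marginals are identical, the constant depends on $T$ only through $U$.*

*Proof.* Lemma 5 gives $\mathbb E\Xi^\epsilon<\infty$. Combine (1.3) and (1.4), integrate over $\xi_0$, and change measure:
$$\begin{aligned}\mathbb E\varphi(A_u^\epsilon)&=\int_{\mathcal N}\int_0^\infty\mathbb E\big[\det\nolimits_F(-\ddot Z(t))\,p_\epsilon(u+y-Z(t),v-\dot Z(t))\big]dy\\&=\int_{\mathcal N}e^{-I_t}\int_0^\infty e^{-\theta_ty}\,\mathbb E_t\big[Q(M)\kappa((y,v-\mu_t)-S)\big]dy.\end{aligned}$$
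The coefficients of $Q$ are $O((1+u)^N)$, and
$$\int_0^\infty e^{-\theta_ty}(1+y+|v|)^{-N-3}dy\le C(1+u)^{-1}(1+|v|)^{-N-1}.$$
Lemma 2 now gives the expansion. For identical marginals $\mu_t=0$, and (1.2) gives the uniformity in $T$.

Assume (A4), fix $n$, and let $\epsilon\to0$. Since $Z$ is regular, $\varphi(A_u^\epsilon)\to\varphi(A_u)$ almost surely. It remains to show that $\Xi^\epsilon$ is uniformly integrable. Fix $\eta<1$ and $R$, and divide the critical points into three classes.

- Those with $|\det_F\ddot Z|\le\eta$ have expected number at most $C\eta$, by (1.4), (2.3) and (1.2).
- Those occurring on $\{\|Z\|>R\}$ have expected number at most $CR^{-1/2}$. This follows from Lemma 5 with $L=2$, exponent $1/2$ and $\mathcal B_j=\{\|Z-Z^{(j)}\|>R/2\}$.
- On each face the remaining ones are separated by a distance depending only on $\eta$ and $R$, by the inverse function theorem. Their number is bounded.

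These bounds are uniform in $\epsilon$, which proves uniform integrability. ∎

### 4.2. The closed form

We use the Gaussian kinematic formula [1, Theorem 12.4.2]. Let $G$ be a centered, unit variance $C^2$ Gaussian field. Suppose that $(\dot G,\ddot G)$ is nondegenerate and $\ddot G$ is Hölder continuous in mean square. With $\Lambda(t)=\operatorname{Var}\dot G(t)$,
$$\mathbb E\varphi\{t\in T:G\ge z\}=\sum_k(2\pi)^{-k/2}\mathcal L_k(T;\Lambda)(-\partial_z)^k(1-\Phi(z)).\tag{4.1}$$
The $\mathcal L_k$ are continuous in $\Lambda\in C^2$ and homogeneous of degree $k/2$. For constant $\Lambda$ they are the intrinsic volumes $\mathcal V_k(\Lambda^{1/2}T)$.

We also need an elementary identity. Let $(Y,M)$ be jointly Gaussian, let $Y$ be centered with density $g$, and put $\Gamma=\operatorname{Cov}(Y,M)$. Then
$$\mathbb E[Q(M)\mid Y=y]\,g(y)=\mathbb E[Q(M-\Gamma\partial_y)]\,g(y).\tag{4.2}$$
Indeed, both sides have Fourier transform $\hat g(\omega)\mathbb EQ(M+i\omega\Gamma)$. Write $\phi_\Lambda$ for the $N(0,\Lambda)$ density.

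**Lemma 7.** *Let $G$ be a centered Gaussian field of constant variance, with $\Lambda=\operatorname{Var}\dot G$ nonsingular. Suppose that its covariance is that of a $C^3$ field whose derivatives have bounded moments of some order greater than two. Then, as polynomials in $\zeta$,*
$$\int_{\mathcal N}\phi_\Lambda(v)\,\mathbb E[\det\nolimits_F(\zeta\Lambda-\ddot G)\mid\dot G=v]=\sum_k(2\pi)^{-k/2}\mathcal L_k(T;\Lambda)\zeta^k.$$

*Proof.* Add to $G$ a small multiple of an independent, smooth, nondegenerate stationary Gaussian field, and rescale. By continuity and homogeneity of both sides, we may thus assume that (4.1) applies. The Gaussian Kac–Rice formula [1, Chapter 11] writes the left side of (4.1) as
$$\int_{\mathcal N}\phi_\Lambda(v)\,\mathbb E[\det\nolimits_F(-\ddot G)\mathbf 1_{\{G\ge z\}}\mid\dot G=v].$$
At each point $G$ is independent of $\dot G$, and $\operatorname{Cov}(G,\ddot G)=-\Lambda$. By (4.2), this expression is the left side of the lemma, with $\zeta=-\partial_z$, applied to $1-\Phi$. The derivatives of $1-\Phi$ are linearly independent, so the two polynomials agree. ∎

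**Theorem 8.** *Suppose that the marginals are identical. Uniformly in $0\le u\le x_0\sqrt n$ and in polytopes $T\subset U$,*
$$\mathcal E_2(u)=\sum_{k=0}^N\mathcal L_k(T;\hat\Lambda)\hat\rho_k(u)+O\big(n^{-1/2}(1+u)^{N-2}e^{-I}\big).\tag{4.3}$$
*Under (A4) the same holds for $\mathbb E\varphi(A_u)$.*

*Proof.* The last assertion follows from (4.3) and Theorem 6, because $n^{-1}(1+u)\le Cn^{-1/2}$.

By Lemma 3, $\mu_t=0$, $B_t=\theta\hat\Lambda$, and $Y$ is uncorrelated with $V$. Let $g$ be the $N(0,\tau^2)$ density, and write $k=\dim F$. We use (1.2), the bound
$$\int_0^\infty e^{-\theta y}y^lg(y)\,dy\le C(1+\theta)^{-l-1},$$
and the fact that $\mathcal C_F=\{0\}$ when $k=N$.

*The term $j=1$.* Write $Q=\sum_{i\le k}\theta^{k-i}Q_i$, with $Q_i$ homogeneous of degree $i$ in $M$. The $i$th piece contributes $O(n^{-1/2}(1+\theta)^{k-i-1}e^{-I})$. This is within the claimed error unless $k=N$ and $i=0$. In that case $v=0$, and $f_1^1(y,0)$ is odd in $y$, which gains the missing factor $(1+\theta)^{-1}$.

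*The term $j=0$.* Put $\Gamma=\operatorname{Cov}_t(W,\ddot W)$. By (4.2),
$$f_0^Q(y,v)=\phi_{\hat\Lambda}(v)\,\mathbb E[\det\nolimits_F(\theta\hat\Lambda+\Gamma\partial_y-M)\mid V=v]\,g(y),$$
where $(V,M)$ now denotes a centered Gaussian vector with the tilted covariance.

Let $G$ be the centered Gaussian field with the same covariance, under $\mathbb P$, as
$$\widetilde W(t)=e^{-K(\vartheta)/2}\int_0^{W(t)}e^{\vartheta w/2}\,dw.$$
Since the marginals are identical, $\widetilde W$ has constant mean and variance. Its first two derivatives are
$$e^{(\vartheta W-K(\vartheta))/2}\,\dot W\qquad\text{and}\qquad e^{(\vartheta W-K(\vartheta))/2}\big(\ddot W+\tfrac\vartheta2\dot W\dot W^\top\big).$$
Hence $\operatorname{Var}\dot G=\hat\Lambda$ exactly, and the covariances of $(\dot G,\ddot G)$ and $(V,M)$ differ by $O(\vartheta)$. Define
$$f_*(y,v)=\phi_{\hat\Lambda}(v)\,\mathbb E[\det\nolimits_F((\theta-\partial_y)\hat\Lambda-\ddot G)\mid\dot G=v]\,g(y).$$
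Since $\Gamma=-\hat\Lambda+O(\vartheta)$,
$$f_0^Q-f_*=\phi_{\hat\Lambda}(v)g(y)\sum_{i=1}^k\theta^{k-i}\pi_i(y,v),$$
where the polynomials $\pi_i$ have coefficients $O(\vartheta)$, and $\pi_1$ is linear with no constant term.

The $i$th term contributes $O(\vartheta(1+\theta)^{k-i-1}e^{-I})$. When $k=N$ and $i=1$ we have $v=0$, and again gain a factor $(1+\theta)^{-1}$. The total is $O(\vartheta(1+\theta)^{N-3}e^{-I})$. This is within the claimed error, since $\vartheta=\theta/\sqrt n$.

Finally, Lemma 7 gives
$$\int_{\mathcal N}f_*=\sum_k(2\pi)^{-k/2}\mathcal L_k(T;\hat\Lambda)(\theta-\partial_y)^kg(y),$$
and
$$\int_0^\infty e^{-\theta y}(\theta-\partial_y)^kg\,dy=\int_0^\infty(-\partial_y)^k(e^{-\theta y}g)\,dy=\frac{H_{k-1}(\tau\theta)}{\sqrt{2\pi}\,\tau^k}.\qquad∎$$

### 4.3. Stationary fields

For stationary $W$, the EC density $\rho_k(u)$ is the coefficient of the $k$-dimensional volume in the expected EC over a rectangle in the first $k$ coordinates. Equivalently,
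$$\rho_k(u)=\sum_{J\subset\{1,\dots,k\}}(-1)^{k-|J|}\,\mathbb E\varphi\{t\in[0,1]^J:Z(t)\ge u\}.$$
Let $\hat\Lambda|_k$ be the leading $k\times k$ block of $\hat\Lambda$.

**Corollary 9.** *Let $W$ be stationary and satisfy (A1) and (A4). For $1\le k\le N$, uniformly in $0\le u\le x_0\sqrt n$,*
$$\rho_k(u)=\frac{\det(\hat\Lambda|_k)^{1/2}\,e^{-I}}{(2\pi)^{(k+1)/2}\,\tau^k}\Big\{H_{k-1}(\tau\theta)+O\big(n^{-1/2}(1+u)^{k-2}\big)\Big\}.$$
*For $u$ above a fixed constant, the relative error is $O(1/(u\sqrt n))$.*

*Proof.* Condition (A4) makes $\operatorname{Var}\dot W$ nonsingular, so (A2) holds by Lemma 1(iii). Restrict $W$ to $\mathbb R^k$; by the end of Section 2, this preserves (A4). Apply Theorem 8 to each $[0,1]^J$. The main term is $\sum_{J'\subset J}\det(\hat\Lambda_{J'})^{1/2}\hat\rho_{|J'|}$, where $\hat\Lambda_{J'}$ is a principal submatrix. The alternating sum retains only $J'=\{1,\dots,k\}$. ∎

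**Remark.** At $u\sim cn^{1/2-\alpha}$ the relative error is $O(n^{\alpha-1})$ for every $0\le\alpha<1/2$. This proves formula (4.18) of CWTG, which they put forward tentatively. Their untilted version has relative error $O(n^{-\alpha})$ for $\alpha>0$, and is in general off by a constant factor at $\alpha=0$. Their mixed skewness terms vanish by Lemma 3. We ask for one more derivative than they do. In return, the Kac–Rice representation is proved rather than assumed, and the Hessian need not have a density.

## 5. Validity of the heuristic

The next lemma turns Chernoff bounds for linear functionals into a bound for the number of critical points.

**Lemma 10.** *Fix $C_0,\eta>0$. Let $1\le u\le x_0\sqrt n$ and $0\le\gamma\le C_0$. Let $\mathcal D$ be a set of pairs $(\ell,\beta)$, where $\ell$ is a linear functional of norm at most $C_0$ on $C^2(\bar U)$, $|\beta|\le C_0$, and*
$$\log\mathbb Ee^{u\ell(Z)}\le(\beta-\gamma)u^2.$$
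*Let $\mathcal B$ be the event that $\ell(Z)>\beta u-1$ for some pair in $\mathcal D$. For admissible $\epsilon$,*
$$\mathbb E[\Xi^\epsilon\mathbf 1_{\mathcal B}]\le Ce^{-(\gamma-\eta)u^2},$$
*where $C$ does not depend on $\mathcal D$, $\gamma$ or $T$.*

*Proof.* We apply Markov's inequality to (3.3) twice. With $q=2N+C_0u^2$, it gives an $R$ such that
$$\mathbb P\{\|Z-Z^{(j)}\|>Ru\}\le e^{-C_0u^2}$$
for every choice of blocks. With $q=2N+2C_0u^2/L$, the $L^q$ norm of $\|Z^{(i)}\|$ is at most $Cu(L^{-1/2}+n^{-1/2})$. So for $L$ and $n$ large,
$$\mathbb P\{\|Z^{(i)}\|>\eta u\}\le e^{-2C_0u^2/L}.$$

The unit ball of $\|\cdot\|$ is precompact in $C^2$. Hence $\mathcal D$ has a subset $\mathcal D_0$, of size bounded in terms of $C_0,\eta,R$, that approximates every $\ell$ within $\eta/R$ in the norm dual to $\|\cdot\|$, and the corresponding $\beta$ within $\eta$.

On $\mathcal B\cap\{j^*=j\}$, one of the following occurs:

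1. Every block other than $j$ has norm greater than $\eta u$.
2. $\|Z-Z^{(j)}\|>Ru$.
3. $\ell(Z-Z^{(j)})>\beta u-1-C\eta u$ for some pair in $\mathcal D_0$.

Indeed, if the first fails then $\|Z^{(j)}\|\le\eta u$, and if the second also fails then the approximation by $\mathcal D_0$ gives the third. Let $\mathcal B_j$ be the union of the three events.

The first two each have probability at most $e^{-C_0u^2}$. Deleting centered summands cannot increase $\mathbb Ee^{u\ell(Z)}$, so the third has probability at most $|\mathcal D_0|e^{u+C\eta u^2-\gamma u^2}$. Apply Lemma 5 and decrease $\eta$. ∎

Let $\mathcal T_t$ be the cone generated by $T-t$. For distinct $s,t\in T$ and $p\in\mathcal T_t$, put
$$\ell_{s,t,p}(h)=\frac{h(s)-r(s,t)h(t)-p\cdot\dot h(t)}{1-r(s,t)},\qquad\sigma_c^2=\sup_{s\ne t}\min_{p\in\mathcal T_t}\operatorname{Var}\ell_{s,t,p}(W).$$
Taking $p=s-t$ and using (3.1) shows that $\sigma_c<\infty$. For interior $t$, the minimizing functional gives the auxiliary process that defines the critical variance in [11]. The pathwise comparison below is also taken from that paper.

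**Theorem 11.** *Assume (A3). Consider the estimate*
$$\mathbb P\Big\{\sup_TZ\ge u\Big\}=\mathcal E_m(u)+O\big(e^{-I_*}\{n^{-m/2}u^{N-1}+e^{-cu^2}\}\big)\tag{5.1}$$
*and, when (A4) also holds, the estimate*
$$\Big|\mathbb P\Big\{\sup_TZ\ge u\Big\}-\mathbb E\varphi(A_u)\Big|\le Ce^{-I_*-cu^2}.\tag{5.2}$$

*(a) For every $c<1/(2\sigma_c^2)$ there is $x_1>0$ such that they hold for $1\le u\le x_1\sqrt n$.*

*(b) If the marginals are identical, they hold for some $c>0$ and all $1\le u\le x_0\sqrt n$, uniformly in polytopes $T\subset U$.*

*(c) They also hold for some $c>0$ and all $1\le u\le x_0\sqrt n$ if, for each $x\in(0,x_0]$, every minimizer of $I_t$ over $T$ is interior to $T$.*

*Proof.* We first show that, for admissible $\epsilon$,
$$\mathbb E\big|\varphi(A_u^\epsilon)-\mathbf 1_{\{A_u^\epsilon\ne\emptyset\}}\big|\le Ce^{-I_*-cu^2}.\tag{5.3}$$
The global maximizer of $h=Z^\epsilon$ is a critical point, with sign $+1$ in (1.3). So the difference in (5.3) is at most $\Xi^\epsilon$, and it vanishes unless there are two critical points at level $u$ or above. In that case, let $t$ be the lower and $s$ the higher. Then
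$$h(s)\ge h(t)\ge u,\qquad p\cdot\dot h(t)\le0\quad\text{for all }p\in\mathcal T_t.\tag{5.4}$$

In each case we construct pairs $(\ell,\beta)$, indexed by $(s,t)$ and bounded as in Lemma 10, such that (5.4) implies $\ell(h)\ge\beta u$. For large $n$ this forces $\ell(Z)>\beta u-1$, so Lemma 10 applies. Each $\ell$ will integrate $h,\dot h,\ddot h$ against measures of bounded total variation. By Jensen's and Hölder's inequalities, $\ell(W)$ then has a uniformly bounded exponential moment under $\mathbb P$ and under $\mathbb P_t$.

*Case (a).* Choose $\sigma>\sigma_c$ with $c<1/(2\sigma^2)$, and let $p$ be the minimizer in the definition of $\sigma_c$. The numerators of $\ell_{s,t,p}(W)$ and $\ell_{s,t,s-t}(W)$ both have standard deviation $O(|s-t|^2)$. Since $\operatorname{Var}\dot W$ is nonsingular, $|p-(s-t)|\le C|s-t|^2$. Taylor's formula then shows that $\ell_{s,t,p}$ has the required form. Put
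$$\ell(h)=h(t)+\sigma^{-2}\ell_{s,t,p}(h),\qquad\beta=1+\sigma^{-2}.$$
By (5.4), $\ell_{s,t,p}(h)\ge u$, so $\ell(h)\ge\beta u$. The two terms of $\ell(W)$ are uncorrelated, so $\operatorname{Var}\ell(W)\le\beta$. For small $x$,
$$\log\mathbb Ee^{u\ell(Z)}=n\log\mathbb Ee^{x\ell(W)}\le u^2(\beta/2+Cx),\qquad I_*\le u^2(1/2+Cx).$$
Lemma 10 with $\gamma=\beta/2-Cx_1$ gives (5.3) when $x_1$ and $\eta$ are small.

*Case (b).* For a constant $\lambda\ge0$, put
$$D(h)=\frac{h(s)-h(t)-(s-t)\cdot\dot h(t)}{|s-t|^2},\qquad\beta=\frac{\vartheta_t}x,\qquad\ell(h)=\beta\{h(t)+\lambda D(h)\}.$$
By (5.4), $D(h)\ge0$, so $\ell(h)\ge\beta u$. For small $\lambda$,
$$\begin{aligned}\log\mathbb Ee^{u\ell(Z)}&=\beta u^2-I_t+n\log\mathbb E_te^{\lambda\vartheta_tD(W)}\\&\le\beta u^2-I_t+n\{\lambda\vartheta_t\mathbb E_tD(W)+C\lambda^2\vartheta_t^2\}.\end{aligned}\tag{5.5}$$
Every $t$ minimizes $I_t$, so Lemmas 3 and 4 give $\mathbb E_tD(W)\le-cx$. For a small fixed $\lambda>0$, (5.5) is at most $\beta u^2-I-c'u^2$ with $c'>0$. Lemma 10 gives (5.3), with constants independent of $T$.

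*Case (c).* By (a) we may assume $x\in[x_1,x_0]$. Let $t$ be a minimizer. By Lemma 4, $s\mapsto\mathbb E_tW(s)$ has an interior maximum at $t$. Hence $\mathbb E_t\dot W(t)=0$ and $\mathbb E_tD(W)\le-cx$ for all $s$. Letting $s\to t$ gives $e^\top\mathbb E_t\ddot W(t)\,e\le-2cx$ for every unit vector $e$.

In general, with $e=(s-t)/|s-t|$,
$$\mathbb E_tD(W)=\int_0^1(1-a)\,e^\top\mathbb E_t\ddot W(t+a(s-t))\,e\,da,$$
and the right side is continuous in $(x,t,s,e)$. By compactness there is $\delta>0$ such that, for each $(x,t)$, either $I_t\ge I_*+\delta n$, or $\mathbb E_tD(W)\le-\delta$ for all $s$. In (5.5), take $\lambda=0$ in the first case and $\lambda$ small and positive in the second. Lemma 10 again gives (5.3).

Under (A4), let $\epsilon\to0$ in (5.3). Since $Z$ is regular, both terms converge almost surely, and Fatou's lemma gives (5.2).

To prove (5.1), take $\epsilon=n^{-m}$. By (5.3) and Theorem 6, estimate (5.1) holds for $Z^\epsilon$ in place of $Z$. The support of $\xi_0$ can be chosen so that $Z^\epsilon\ge Z$ on $U$, or so that $Z^\epsilon\le Z$ on $U$. Since $\mathcal E_m$ does not depend on that choice, (5.1) follows. ∎

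**Remark.** Theorem 6 for a single point, with $Z^\epsilon\le Z$, gives $\mathbb P\{\sup_TZ\ge u\}\ge ce^{-I_*}/u$. Thus (5.2) is an exponentially small *relative* error, and the first error term in (5.1) can be made relatively smaller than any power of $n$. The exponent in (a) has the same form as in the Gaussian theorem of [11].

**Corollary 12.** *Let $W$ be stationary and satisfy (A1) and (A3), with $\operatorname{Var}\dot W$ nonsingular. Let $T\subset U$ be any compact convex set with nonempty interior. There are $u_0,c>0$ such that, uniformly in $u_0\le u\le x_0\sqrt n$,*
$$\mathbb P\Big\{\sup_TZ\ge u\Big\}=\Big\{1+O\Big(\frac1{u\sqrt n}+e^{-cu^2}\Big)\Big\}\sum_{k=0}^N\mathcal V_k(\hat\Lambda^{1/2}T)\,\hat\rho_k(u).$$

*Proof.* Lemma 1(iii) supplies (A2). For polytopes, combine (4.3) with Theorem 11(b), taking $m=2$. The absolute errors are uniform in the polytope. The probability is monotone in $T$ and the intrinsic volumes are continuous, so we may approximate $T$ from inside and outside. For $u\ge u_0$ the sum is of order $u^{N-1}e^{-I}$. ∎

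## 6. Examples

### 6.1. Smoothed Poisson processes

Let $W$ be a centered unit-rate Poisson process, convolved with a compactly supported $C^3$ kernel of unit $L^2$ norm. Then $Z$ is a standardized smoothed Poisson process of rate $n$. The law of $Z(t)$ has an atom, so the density conditions of CWTG fail. Corollary 12 applies nonetheless, for every $x_0$. Its leading term is the approximation of Rabinowitz and Siegmund [10].

### 6.2. The $\chi^2$ field: the error is optimal

Let $W=(G^2-1)/\sqrt2$, where $G$ is a smooth isotropic Gaussian field on $\mathbb R^2$ with unit variance and $\operatorname{Var}\dot G=\lambda\,\mathrm{Id}$. Conditions (A1) and (A4) hold. With $a=1+\sqrt2x$,
$$\tau=a,\qquad\tau\theta=u,\qquad I=\tfrac n2(a-1-\log a),\qquad\hat\Lambda=2\lambda a\,\mathrm{Id}.$$
Worsley's formula [12] is
$$\rho_2(u)=\frac{\lambda(na)^{n/2-1}e^{-na/2}\,(na-n+1)}{2\pi\,2^{n/2-1}\,\Gamma(n/2)}.$$
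By Stirling's formula,
$$\frac{\rho_2(u)}{\det(\hat\Lambda)^{1/2}\hat\rho_2(u)}=\Big(1-\frac1{6n}+O(n^{-2})\Big)\Big(1+\frac1{u\sqrt{2n}}\Big).$$
The relative error has exact order $1/(u\sqrt n)$ throughout $1\le u\le\sqrt n$.

### 6.3. The range is optimal

Let $N=1$, and let $W$ be the standardization of $G+X$. Here $G$ is a smooth, stationary, nonconstant Gaussian process of unit variance. The variable $X$ is independent of $G$, with $\mathbb P\{X=2^j\}\propto e^{-4^j}$ for $j\ge1$. Corollary 9 applies for every $x_0$.

Since $\dot Z(0)$ is Gaussian and independent of $Z(0)$, Rice's formula shows that $\rho_1/(\hat\Lambda^{1/2}\hat\rho_1)$ equals $\sqrt{2\pi}\,\tau$ times the tilted density of $Z(0)$ at its mean.

Fix an even $n$, tilt $G+X$ by $3\cdot2^j$, and let $j\to\infty$. Up to an error that is superexponentially small in $2^j$, $X$ becomes uniform on $\{2^j,2^{j+1}\}$. So $\tau\to\infty$. With probability tending to $\binom n{n/2}2^{-n}$, the $n$ copies of $X$ split evenly between these values. The tilted density at the mean therefore stays bounded below, and the ratio is unbounded in $u$. Hence the restriction to bounded $u/\sqrt n$ cannot be removed.

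### 6.4. Failure of the heuristic at a corner

In Theorem 11, some hypothesis such as (b) or (c) is needed. Let $X_0,X_1,X_2$ be independent standard normal variables and put $X_3=(1-X_0^2)/\sqrt2$. On $T=[0,1]^2$ define
$$W(t)=X_0\cos t_1\cos t_2+X_1\sin t_1\cos t_2+X_2\cos t_1\sin t_2+X_3\sin t_1\sin t_2.$$
The correlation is $\cos(s_1-t_1)\cos(s_2-t_2)$, so (A3) holds. The characteristic function of $(X_0,\dots,X_3)$ is $O(|\omega|^{-1/2})$, which gives (A2) and (A4). Taking $b$ large and then $U$ close to $T$ gives (A1) with $x_0\ge30$.

With $w=\sqrt2\,x\sin t_1\sin t_2\ge0$, a Gaussian integral gives
$$K_t(x)\le\tfrac12x^2-\tfrac14w^2+\tfrac12\{w-\log(1+w)\}\le\tfrac12x^2.$$
Since $W(0)$ is standard normal, $I_*=u^2/2$.

Let $u=30\sqrt n$, and let $Z_j$ be the normalized sum of the copies of $X_j$. Then $Z_3=(n-Z_0^2-X')/\sqrt{2n}$, where $X'\sim\chi^2_{n-1}$ is independent of $Z_0,Z_1,Z_2$. The event
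$$u-\frac1u\le Z_0\le u-\frac1{2u},\qquad2\le Z_1,Z_2\le3,\qquad X'\ge n$$
has probability at least $ce^{-u^2/2}/u$. On it, $Z_3\le-20u$ for large $n$.

On this event, the maximum of $Z$ along the $j$th coordinate edge is $(Z_0^2+Z_j^2)^{1/2}>u$. Along the diagonal,
$$Z\le Z_0+6\sin t_1-20u\sin^2t_1\le Z_0+\frac9{20u}<u.$$
So $A_u$ has at least two components. Every nonempty vertical slice of $A_u$ is an interval, so $\varphi(A_u)$ always equals the number of components. Therefore
$$\mathbb E\varphi(A_u)-\mathbb P\Big\{\sup_TZ\ge u\Big\}\ge ce^{-I_*}/u,$$
and (5.2) fails.

## 7. Discussion

For stationary fields, tilting both the densities and the metric gives the expected EC and the $p$-value throughout the Cramér range, with the best possible order of error for that formula. Without stationarity the expansions of the expected EC persist. The heuristic persists too, except possibly when $u\asymp\sqrt n$, the marginals vary, and a most likely location of the excursion lies on the boundary. Section 6.4 shows that this exception is real.

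We have not determined the best constant $c$ in Theorem 11(b), nor which boundary configurations cause failure. Summands that are not identically distributed, and nonstationary fields on curved domains, are not treated here.

## Appendix: Proof of Lemma 1

Write $X=(W(t),\dot W(t))$, and let $X'$ be an independent copy.

(i) Under any of the laws considered, with $\psi$ the characteristic function of $X$,
$$d(\omega):=1-|\psi(\omega)|^2=\mathbb E[1-\cos\omega\cdot(X-X')].$$
Since $d(2\omega)\le4d(\omega)$, (A2) bounds the untilted $d$ from below on $|\omega|\ge\delta$, uniformly in $t$.

The likelihood ratio $e^{\vartheta_tW(t)-K_t(\vartheta_t)}$ is at least some $c_R>0$ off the event $\{W(t)<-R\}$, whose probability is at most $R^{-2}$. The tilted $d$ is therefore at least $c_R^2(d-4R^{-2})$, which is bounded below for large $R$. Nonsingularity follows from $d(\omega)\le\operatorname{Var}(\omega\cdot X)$.

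(ii) Let $g(y,v)$ be the bounded density of a sum of $n_0$ copies of $X$. The tilted density is at most $e^{\vartheta_ty}g$. For $1<q\le\min(2,b'/b)$,
$$\int(e^{\vartheta_ty}g)^q\le\|g\|_\infty^{q-1}e^{n_0K_t(q\vartheta_t)}\le C.$$
By the Hausdorff–Young inequality, $\psi_t^{n_0}$ is uniformly bounded in $L^{q/(q-1)}$.

(iii) Suppose that $|\mathbb Ee^{i\omega_j\cdot X}|\to1$, with $|\omega_j|\to\infty$ and $\omega_j/|\omega_j|\to e=(e_0,e')$. By stationarity,
$$\mathbb Ee^{i\omega_j\cdot X}=\frac1{|U|}\,\mathbb E\int_Ue^{i\omega_j\cdot X(t)}dt.$$
Fix a path and a closed cube on which some partial derivative of $e\cdot X$ has no zero. Integration by parts shows that the integral over this cube tends to zero. Finite unions of such cubes, with disjoint interiors, exhaust $\{t:\nabla(e\cdot X)(t)\ne0\}$ in measure. By Fatou's lemma and stationarity,
$$1\le\mathbb P\{\nabla(e\cdot X)=0\}.$$
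Thus $e_0\dot W+\ddot We'=0$ almost surely. Multiplying by $W$ and taking expectations gives $(\operatorname{Var}\dot W)e'=0$, so $e'=0$. Then $\dot W=0$ almost surely, a contradiction. ∎
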